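\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Vsf}{\mathsf{V}}
\newcommand{\asf}{\mathsf{a}}
\newcommand{\bsf}{\mathsf{b}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\eps}{\epsilon}

\title[Limit laws for partitions]{First order limit laws for partitions in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dimensions in which a uniformly random partition of $n$, viewed as a poset of cells, obeys a first order limit law. For Young diagrams we prove that the probability of every first order sentence converges. We give a computable formula for the limit and show that the limits are exactly the rational numbers in $[0,1]$. For plane partitions, solid partitions, and partitions of every higher dimension, we construct a sentence whose probability has lower limit $0$ and upper limit $1$. In these dimensions it is undecidable whether a given sentence has a limiting probability.
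\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A logical limit law describes the asymptotic behavior of all first order properties of a random structure at once: it asserts that each of them has a limiting probability. The first such result was the zero-one law for graphs \cite{GKLT,Fagin}. Limit laws have since been proved for words \cite{Lynch,SS}, for compositions and layered permutations \cite{BK}, and for $231$-avoiding permutations \cite{ABFN}. They are known to fail for ordered graphs \cite{CHS} and for random two-dimensional orders \cite{Spencer}.

In this paper we decide the question for random \emph{partitions} of every dimension, that is, for finite order ideals in $\N^d$.

Ordinary partitions have been studied before as isomorphism classes of equivalence relations, and in that form they obey a zero-one law by a theorem of Compton \cite{Compton}. However, a first order sentence about an equivalence relation cannot compare two large classes, so it sees nothing of the shape of the Young diagram. We know of no earlier treatment of the diagram itself, or of partitions of higher dimension.

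Write $\Psf^d_n(\phi)$ for the proportion of $d$-dimensional partitions of $n$ that satisfy the sentence $\phi$. For $d=2$ we obtain a formula of the shape
\begin{equation}\label{eqn: intro}
\lim_{n\to\infty}\Psf^2_n(\phi)=\sum_{\substack{x,y\in M\\ xy\in F}}\Vsf_x(0)\,\Vsf'_y(0)
\end{equation}
(Theorem~\ref{thm: limit}). Here $M$ is a finite monoid and $F$ is a subset of it, both computed from $\phi$. The terms $\Vsf_x$ and $\Vsf'_y$ are rational functions of one variable, and they are the contributions of the two thin ends of the diagram. The bulk of the diagram makes no contribution. The limits that occur are precisely the elements of $\Q\cap[0,1]$ (Corollary~\ref{cor: rationals}), so there is no zero-one law.

For $d\geq3$ there are two questions to ask.
\begin{itemize}
\item Does $\Psf^d_n(\phi)$ converge for every $\phi$?
\item If not, can one recognize the sentences for which it does?
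\end{itemize}
Theorem~\ref{thm: no limit} answers both in the negative. Its proof uses no product formula and no limit shape, which is why it applies to solid partitions as well as to plane partitions.

Several of our tools come from earlier work. Markov chains on the logical types of words were used by Lynch \cite{Lynch}, and words in which one letter has a small probability, the same at all positions, were studied by Shelah and Spencer \cite{SS}. In our setting that probability varies along the word and passes through infinitely many scales. We compare partitions with independent random variables by Fristedt's method \cite{Fristedt}. The passage from an interpretation of arithmetic to nonconvergence follows Compton, Henson, and Shelah \cite{CHS}, and the counting argument that supplies the interpretation is modeled on Kesten's pattern theorem \cite{Kesten}.

The definitions are in \S~\ref{sec: logic}. In \S~\ref{sec: formula} we construct the terms of \eqref{eqn: intro} and state the two main theorems, and in \S~\ref{sec: examples} we compute examples. Theorem~\ref{thm: limit} is proved in \S~\ref{sec: proof of limit}. The proof of Theorem~\ref{thm: no limit} has a probabilistic part, given in \S~\ref{sec: patterns}, and a logical part, given in \S~\ref{sec: proof of no limit}. Two short appendices contain the estimates on random partitions that we need.

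\section{Partitions and first order logic}\label{sec: logic}

\subsection{Partitions as structures}
Let $\N=\{0,1,2,\dots\}$ and $[k]=\{0,\dots,k-1\}$. We order $\N^d$ coordinatewise.

\begin{defn}
A \emph{$d$-dimensional partition of $n$} is an order ideal $\Lambda\subset\N^d$ with $n$ elements, which we call \emph{cells}. The number of such partitions is denoted by $p_d(n)$.
\end{defn}

Thus $d=2,3,4$ give Young diagrams, plane partitions, and solid partitions. For cells $u,v$, write $u\leq_i v$ if $u_i\leq v_i$. A \emph{sentence} is a first order sentence whose variables range over the cells and whose relation symbols are $=,\leq_1,\dots,\leq_d$. A \emph{poset sentence} is one that uses only equality and the partial order $\leq$, which is the conjunction of the $\leq_i$. We prove convergence for all sentences, while our examples and counterexamples are poset sentences. The results therefore hold in either language.

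\subsection{Coordinates}\label{subsec: coordinates}
The atoms of $\Lambda$ are the unit vectors $\eb_i$ that it contains. The $i$th \emph{axis} is the chain of cells lying above no atom other than $\eb_i$. We identify it with an initial segment of $\N$. A point lies in $\Lambda$ if and only if its coordinates lie on the respective axes and these axis cells have a common upper bound in $\Lambda$. Consequently, once atoms have been named, a formula in $\leq$ can refer to the corresponding coordinates.

\subsection{The edge sequence}\label{subsec: edge}
Let $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ be a nonempty Young diagram. Let $m_i$ be the number of parts equal to $i$, and let $m'_j=\lambda_j-\lambda_{j+1}$ be the corresponding number for the conjugate diagram. The \emph{edge sequence} of $\lambda$ is the word
\begin{equation}\label{eqn: word}
w(\lambda)=\asf\bsf^{m_1}\,\asf\bsf^{m_2}\cdots\asf\bsf^{m_{\lambda_1}}
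=\cdots\asf^{m'_2}\bsf\,\asf^{m'_1}\bsf .
\end{equation}
For example, $w(2,1,1)=\asf\bsf\bsf\asf\bsf$.

The $i$th letter $\asf$ from the left precedes the $j$th letter $\bsf$ from the right exactly when $i\leq\lambda_j$. Hence the cells of $\lambda$ correspond to the pairs of positions $u<v$ carrying the letters $\asf$ and $\bsf$ respectively, and the relations $\leq_1,\leq_2$ are obtained by comparing positions. Replacing each variable by two, we translate any sentence about $\lambda$ into a first order sentence about the word $w(\lambda)$, with its linear order.

A first order definable set of words is recognized by a finite aperiodic monoid, which can be computed from the sentence \cite{Schutz,MP}. Explicitly, from a sentence $\phi$ about Young diagrams we can compute a finite monoid $M$, a surjective homomorphism
\[
\eta:\{\asf,\bsf\}^*\to M,
\]
a subset $F\subset M$, and an integer $K\geq1$, such that $\lambda$ satisfies $\phi$ if and only if $\eta(w(\lambda))\in F$, and
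\begin{equation}\label{eqn: aperiodic}
x^K=x^{K+1}\qquad\text{for all }x\in M.
\end{equation}

\section{The limit formula}\label{sec: formula}

Fix $M$, $\eta$, and $K$ as above.

\subsection{The minimal ideal}
Let $I$ be the smallest nonempty two-sided ideal of $M$, and choose $\omega\in I$. We recall a standard property of aperiodic monoids.

\begin{lemma}\label{lem: ideal}
If $x,y\in I$ and $s\in M$, then $xsy=xy$.
\end{lemma}

\begin{proof}
An equation $u=\alpha u\beta$ in $M$ implies $u=\alpha^Ku\beta^K$, and so $\alpha u=u=u\beta$ by \eqref{eqn: aperiodic}. Let $u\in I$ and $s\in M$. By minimality $M(usu)M=I$, so $u=p\,usu\,r$ for some $p,r$. Taking $(\alpha,\beta)$ to be $(p,sur)$ and then $(pus,r)$ gives $pu=u=ur$. Therefore $usu=u$. Applying this with $u=x$, $u=y$, and $u=xy$, we get
\[
xsy=(xyx)s(yxy)=(xy)(xsy)(xy)=xy.\qedhere
\]
\end{proof}

Give the monoid algebra $\R[M]$ the $\ell^1$ norm, which is submultiplicative. A \emph{distribution} is an element with nonnegative coefficients summing to $1$. The distribution of a product of independent random elements of $M$ is the product of their distributions. For a distribution $\alpha$, let $\delta(\alpha)$ be its mass outside $I$. Since $I$ is an ideal,
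\begin{equation}\label{eqn: submult}
\delta(\alpha\beta)\leq\delta(\alpha)\delta(\beta).
\end{equation}
Suppose that $v\in\R[M]$ is supported on $M\omega$ and has coefficient sum zero. Lemma~\ref{lem: ideal} gives $xv=0$ for all $x\in I$, and hence
\begin{equation}\label{eqn: contraction}
\|\alpha v\|\leq\delta(\alpha)\|v\|.
\end{equation}

\subsection{Transfer operators}
We say that $G$ is \emph{geometric with parameter $\eps$} if $\PP(G=j)=\eps(1-\eps)^j$ for $j\geq0$. The distributions of $\eta(\asf\bsf^G)$ and $\eta(\asf^G\bsf)$ are then
\begin{align*}
\Gamma(\eps)&=\sum_{j<K}\eps(1-\eps)^j\,\eta(\asf\bsf^j)+(1-\eps)^K\eta(\asf\bsf^K),\\
\Gamma'(\eps)&=\sum_{j<K}\eps(1-\eps)^j\,\eta(\asf^j\bsf)+(1-\eps)^K\eta(\asf^K\bsf).
\end{align*}
Some word $\asf\bsf^{j_1}\cdots\asf\bsf^{j_r}$ with all $j_i\leq K$ maps to $\eta(\asf)\omega\in I$. Fixing this $r$, we have
\begin{equation}\label{eqn: absorb}
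\delta\big(\Gamma(\eps_1)\cdots\Gamma(\eps_r)\big)\leq1-\prod_{i=1}^r\eps_i(1-\eps_i)^K.
\end{equation}

\begin{lemma}\label{lem: V}
For $0<\eps<1$ there are unique distributions $\Vsf(\eps)$ and $\Vsf'(\eps)$, supported on $M\omega$ and $\omega M$ respectively, such that
\[
\Gamma(\eps)\Vsf(\eps)=\Vsf(\eps),\qquad \Vsf'(\eps)\Gamma'(\eps)=\Vsf'(\eps).
\]
Their coefficients $\Vsf_x(\eps)$ and $\Vsf'_y(\eps)$ are rational functions in $\Q(\eps)$ with no poles on $[0,1]$.
\end{lemma}

\begin{proof}
By symmetry we need only treat $\Vsf$. Left multiplication by $\Gamma(\eps)$ defines a Markov chain on the finite set $M\omega$, so a stationary distribution exists. Consider the linear equations
\[
\Gamma(\eps)v=v,\qquad \sum_xv_x=1
\]
for a real vector $v$ supported on $M\omega$. The difference of two solutions is fixed by $\Gamma(\eps)^r$, so it vanishes by \eqref{eqn: contraction} and \eqref{eqn: absorb}. Thus the system has the form $A(\eps)v=b$, where $A$ has entries in $\Q[\eps]$ and is injective for every $\eps\in(0,1)$. Its solution $(A^{t}A)^{-1}A^{t}b$ is rational in $\eps$. The solution is bounded on $(0,1)$, so it has no poles on $[0,1]$.
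\end{proof}

The equation $\Gamma(0)v=v$ may have many solutions. The symbols $\Vsf(0)$ and $\Vsf'(0)$ always denote the values of the rational functions just constructed.

\subsection{The main theorems}

\begin{theorem}\label{thm: limit}
Let $\lambda$ be a uniformly random Young diagram with $n$ cells. The distribution of $\eta(w(\lambda))$ converges to $\Vsf(0)\Vsf'(0)$ as $n\to\infty$. Thus for every sentence $\phi$, with $M$ and $F$ as in \S~\ref{subsec: edge},
\[
\lim_{n\to\infty}\Psf^2_n(\phi)=\sum_{xy\in F}\Vsf_x(0)\,\Vsf'_y(0).
\]
The limit is rational, and an algorithm computes it from $\phi$.
\end{theorem}

\begin{remark}
Aperiodicity is needed. The size of $\lambda$ is the number of pairs in which an $\asf$ precedes a $\bsf$, so a finite automaton reading $w(\lambda)$ can determine the parity of $n$.
\end{remark}

\begin{theorem}\label{thm: no limit}
Let $d\geq3$.
\begin{enumerate}
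\item There is a poset sentence $\psi$, independent of $d$, such that
\[
\liminf_{n\to\infty}\Psf^d_n(\psi)=0,\qquad\limsup_{n\to\infty}\Psf^d_n(\psi)=1.
\]
\item No algorithm separates the poset sentences having this behavior from those that are false in every $d$-dimensional partition.
\end{enumerate}
\end{theorem}

In particular, for $d\geq3$ one cannot decide whether a sentence has a limiting probability, nor whether it holds with probability tending to $1$.

\section{Examples of limiting probabilities}\label{sec: examples}

\subsection{The two ends of a diagram}
Simple examples are most easily computed from the following description of the ends, which is proved in \S~\ref{subsec: ends}. For large $n$ put
\[
t=\frac{\pi}{\sqrt{6n}},\qquad \ell=\log\frac1t,\qquad N=\Big\lfloor\frac1{t\ell}\Big\rfloor,\qquad \eps_i=1-e^{-ti}.
\]
Then $\eps_i$ increases with $i$, and
\begin{equation}\label{eqn: eps}
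\frac1{3\ell}\leq\eps_i\leq\frac1\ell\qquad\text{for }N/2\leq i\leq N.
\end{equation}
Let $G_i,G'_i$, for $i\geq1$, be independent geometric variables with parameters $\eps_i$.

\begin{prop}\label{prop: ends}
Let $\lambda$ be a uniformly random Young diagram with $n$ cells. The total variation distance between $(m_i,m'_i)_{i\leq N}$ and $(G_i,G'_i)_{i\leq N}$ tends to $0$. Moreover, $\lambda_{N+1}>N$ with probability tending to $1$.
\end{prop}

Pittel \cite{Pittel} proved the asymptotic independence of the longest rows and columns over a shorter range of indices. We need $N=n^{1/2-o(1)}$ so that every finite pattern of multiplicities has room to occur.

\subsection{Example: singletons below the first gap}
Let $\phi_k$ say that exactly $k$ part sizes of multiplicity one are smaller than the least positive integer that is not a part. The number of indices $i\leq N$ with $G_i\leq1$ tends to infinity in probability, by \eqref{eqn: eps}. Given the set of these indices, the corresponding $G_i$ are independent, and each is zero with probability $1/(2-\eps_i)=\frac12+o(1)$. Therefore
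\[
\lim_{n\to\infty}\Psf^2_n(\phi_k)=2^{-k-1}.
\]

\subsection{Example: every rational number}

\begin{corollary}\label{cor: rationals}
The set of limiting probabilities of sentences about Young diagrams is $\Q\cap[0,1]$. The same holds for poset sentences.
\end{corollary}

\begin{proof}
The limits are rational by Theorem~\ref{thm: limit}. Conversely, fix integers $0\leq k\leq s$ with $s\geq1$. Let $J$ be the first term less than $s$ in the sequence $m_1,m_2,\dots$, and define $J'$ from $m'_1,m'_2,\dots$ in the same way. Conditionally on $G_i<s$, the probability that $G_i=j$ is proportional to $(1-\eps_i)^j$. As in the previous example, it follows that $(J,J')$ converges to the uniform distribution on $[s]^2$. So the property that $J+J'$ is congruent modulo $s$ to an element of $[k]$ has limiting probability $k/s$.

The number $m_i$ counts the cells of the $i$th column that end a row, so this property is first order once the two atoms are named. It is unchanged when they are interchanged. Quantifying over them gives a poset sentence that expresses it for every diagram having two atoms.
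\end{proof}

\section{Proof of Theorem~\ref{thm: limit}}\label{sec: proof of limit}

\subsection{Overview}
We cut the edge sequence into a prefix, a middle, and a suffix. There are two things to show.
\begin{enumerate}
\item The prefix and the suffix are asymptotically independent.
\item Their images in $M$ lie in $I$ with high probability, and have limiting distributions after multiplication by $\omega$.
\end{enumerate}
Lemma~\ref{lem: ideal} then removes the middle. In (2), patterns of different lengths first appear at different scales of the index $i$. The regularity of $\Vsf(\eps)$ at $\eps=0$ lets us treat all of these scales with one telescoping sum.

\subsection{Independence of the ends}\label{subsec: ends}

\begin{proof}[Proof of Proposition~\ref{prop: ends}]
Let $N_1=\lceil(\log\ell)/(2t)\rceil$ and
\[
\mathcal J=\{i:1\leq i\leq N\}\cup\{i:i>N_1\}.
\]
The variance of $iG_i$ is $t^{-2}f(ti)$, where $f(x)=x^2e^x/(e^x-1)^2$ is bounded and decays exponentially. Since $tN\to0$ and $tN_1\to\infty$, the sum of these variances over $\mathcal J$ is $o(t^{-3})$. By Lemma~\ref{lem: conditioning}, the distance between $(m_i)_{i\in\mathcal J}$ and $(G_i)_{i\in\mathcal J}$ tends to $0$.

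The mean and variance of $\sum_{i>N_1}G_i$ are both asymptotic to $1/(t\sqrt\ell)$, and $N=o(1/(t\sqrt\ell))$. By Chebyshev's inequality, $\lambda$ has more than $N$ parts exceeding $N_1$ with probability tending to $1$. On this event $\lambda_{N+1}>N_1>N$, and $(m'_j)_{j\leq N}$ is a function of $(m_i)_{i>N_1}$.

It follows that the joint law of the two vectors $(m_i)_{i\leq N}$ and $(m'_i)_{i\leq N}$ is at distance $o(1)$ from a product measure, and hence from the product of its marginals. The first marginal is at distance $o(1)$ from the law of $(G_i)_{i\leq N}$. The second marginal equals the first, by conjugation.
\end{proof}

\subsection{The product of the transfer operators}
Set
\[
\Pi_i=\Gamma(\eps_1)\cdots\Gamma(\eps_i),\qquad\Pi'_i=\Gamma'(\eps_i)\cdots\Gamma'(\eps_1).
\]

\begin{prop}\label{prop: product}
As $n\to\infty$, both $\delta(\Pi_N)$ and $\delta(\Pi'_N)$ tend to $0$, and
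\[
\Pi_N\,\omega\to\Vsf(0),\qquad\omega\,\Pi'_N\to\Vsf'(0).
\]
\end{prop}

\begin{proof}
We treat $\Pi_N$, the other case being symmetric. Group the factors with $i\geq N/2$ into blocks of length $r$. By \eqref{eqn: submult}, \eqref{eqn: absorb}, and \eqref{eqn: eps}, there is $c>0$ with
\[
\delta(\Pi_N)\leq(1-c\ell^{-r})^{\lfloor N/(2r)\rfloor}\to0.
\]

By Lemma~\ref{lem: V}, the function $\Vsf$ is Lipschitz on $[0,1]$, say with constant $C$. Since $\Gamma(\eps_i)$ fixes $\Vsf(\eps_i)$,
\[
\Pi_i\Vsf(\eps_i)-\Pi_{i-1}\Vsf(\eps_{i-1})=\Pi_{i-1}\big(\Vsf(\eps_i)-\Vsf(\eps_{i-1})\big),
\]
where $\Pi_0=1$ and $\eps_0=0$. The right side has norm at most $C(\eps_i-\eps_{i-1})$. Summing over $i$ gives
\[
\|\Pi_N\Vsf(\eps_N)-\Vsf(0)\|\leq C\eps_N\to0.
\]
Finally, $\|\Pi_N\omega-\Pi_N\Vsf(\eps_N)\|\leq2\delta(\Pi_N)$ by \eqref{eqn: contraction}.
\end{proof}

We now deduce Theorem~\ref{thm: limit}. Let
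\[
u=\asf\bsf^{m_1}\cdots\asf\bsf^{m_N},\qquad u'=\asf^{m'_N}\bsf\cdots\asf^{m'_1}\bsf .
\]
If $\lambda_{N+1}>N$, the $(N+1)$st letter $\asf$ from the left precedes the $(N+1)$st letter $\bsf$ from the right. Then \eqref{eqn: word} gives $w(\lambda)=uvu'$ for some word $v$. By Proposition~\ref{prop: ends} this happens with probability tending to $1$, and the pair $(\eta(u),\eta(u'))$ is at distance $o(1)$ from an independent pair with distributions $\Pi_N$ and $\Pi'_N$. By Proposition~\ref{prop: product}, both elements lie in $I$ with probability tending to $1$. In that case Lemma~\ref{lem: ideal} yields
\[
\eta(w(\lambda))=\eta(u)\eta(u')=\big(\eta(u)\omega\big)\big(\omega\eta(u')\big).
\]
The distribution of the last expression tends to $\Vsf(0)\Vsf'(0)$. This vector is obtained by solving linear equations over $\Q(\eps)$ and setting $\eps=0$, so it is rational and computable.\qed

\section{The pattern estimate}\label{sec: patterns}

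\subsection{Overview}
From now on $d\geq3$. We show that the steps along one coordinate face of a random partition spell out every short sequence of subsets of $[k]$. It is convenient to let the size vary. For $T\geq1$, the \emph{Boltzmann measure} on $d$-dimensional partitions is
\[
\PP_T(\Lambda)=\frac{e^{-|\Lambda|/T}}{Z(T)},\qquad Z(T)=\sum_{n\geq0}p_d(n)e^{-n/T}.
\]
The sum converges by Appendix~\ref{app: boltzmann}. The probability $\PP_T(\phi)$ is a weighted average of the numbers $\Psf^d_n(\phi)$, and the weight of each fixed $n$ tends to $0$ as $T\to\infty$. Therefore
\begin{equation}\label{eqn: abel}
\liminf_n\Psf^d_n(\phi)\leq\liminf_T\PP_T(\phi),\qquad\limsup_T\PP_T(\phi)\leq\limsup_n\Psf^d_n(\phi).
\end{equation}

For a large integer $k$ we use the parameters
\[
m=k^2,\qquad T_k=e^{k^4},\qquad H_k=\lfloor k^8T_k\rfloor .
\]
By Lemma~\ref{lem: box}, we have $\Lambda\subset[H_k]^d$ with $\PP_{T_k}$-probability tending to $1$.

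\subsection{Universal partitions}
The intersection of $\Lambda$ with the face spanned by the first three axes is a plane partition, with height function
\[
h(x,y)=\#\{z:(x,y,z,0,\dots,0)\in\Lambda\}.
\]
Define the \emph{step sets}
\[
S(y)=\{x:h(x,y)>h(x,y+1)\}.
\]
A \emph{pattern} is a sequence $A=(A_0,\dots,A_{m-1})$ of subsets of $[k]$. It \emph{occurs at $y$} if $S(y+i)\cap[k]=A_i$ for all $0\leq i<m$. We call $\Lambda$ \emph{$k$-universal} if every pattern occurs somewhere.

\begin{prop}\label{prop: universal}
As $k\to\infty$, the $\PP_{T_k}$-probability that $\Lambda$ is $k$-universal tends to $1$.
\end{prop}

\begin{proof}
Write $T=T_k$ and $H=H_k$. Fix a pattern $A$, and let $\mathcal B$ be the set of partitions contained in $[H]^d$ in which $A$ does not occur. We will insert $A$ into each member of $\mathcal B$ in many ways.

\emph{The windows.} Let $W=\lfloor T/k^7\rfloor$. For $\Lambda\in\mathcal B$ and $y\in\{0,m,\dots,(W-1)m\}$, put
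\[
D_y=\sum_{x<k}\big(h(x,y)-h(x,y+m)\big).
\]
These $W$ nonnegative numbers have sum at most $kH$. For large $k$ we have $2kH/W\leq D:=3k^{16}$, so at least $W/2$ of them are at most $D$. Call the corresponding values of $y$ \emph{good}.

\emph{The insertion.} For $0\leq x<k$ and $0\leq i\leq m$, let
\[
c(x,i)=(k-1-x)m+\#\{j:i\leq j<m,\ x\in A_j\}.
\]
This array is weakly decreasing in both variables and takes values in $[0,km]$. For $i<m$, the difference $c(x,i)-c(x,i+1)$ is $1$ if $x\in A_i$ and $0$ otherwise. Given a good $y$, define
\[
\tilde h(x,v)=
\begin{cases}
h(x,v)+c(x,0)&\text{if $x<k$ and $v\leq y$,}\\
h(x,y)+c(x,v-y)&\text{if $x<k$ and $y\leq v\leq y+m$,}\\
h(x,v)&\text{otherwise.}
\end{cases}
\]
On the rectangle $x<k$, $v\leq y+m$, the array $\tilde h$ is a sum of two weakly decreasing arrays and is at least $h$. Outside the rectangle it equals $h$. So $\tilde h$ is the height function of a plane partition containing the old one, and
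\[
\tilde\Lambda=\Lambda\cup\{(x,v,z,0,\dots,0):z<\tilde h(x,v)\}
\]
is a union of two order ideals. For large $k$ the number of added cells is at most
\[
k(Wm+1)\cdot km+mD\leq T/k+k^4+3k^{18}\leq T.
\]
Hence $\PP_T(\Lambda)\leq e\,\PP_T(\tilde\Lambda)$.

\emph{Undoing the insertion.} The pattern $A$ occurs at $y$ in $\tilde\Lambda$. Let $y_0\leq y$ be its first occurrence. The sets $S(v)$ with $v<y$ are the same for $\tilde\Lambda$ as for $\Lambda$, in which $A$ does not occur. Thus $y_0+m-1\geq y$. It follows that $y$ is the unique multiple of $m$ in $[y_0,y_0+m-1]$, so $\tilde\Lambda$ determines $y$.

It then determines the cells of $\Lambda$ off the face, and all values of $h$ except the $km$ values $h(x,v)$ with $x<k$ and $y<v\leq y+m$. Each of those lies between $h(x,y)-D$ and $h(x,y)$. So at most $(D+1)^{km}$ pairs $(\Lambda,y)$ produce the same $\tilde\Lambda$.

Summing over all pairs with $\Lambda\in\mathcal B$ and $y$ good, we obtain
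\[
\frac W2\,\PP_T(\mathcal B)\leq e\,(D+1)^{km},
\]
and therefore $\PP_T(\mathcal B)\leq\exp(-k^4+O(k^3\log k))$. There are $2^{k^3}$ patterns. The union bound and Lemma~\ref{lem: box} finish the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm: no limit}}\label{sec: proof of no limit}

\subsection{Encoding graphs}\label{subsec: encoding}
We first regard the atoms $\eb_1,\eb_2,\eb_3$ as parameters. By \S~\ref{subsec: coordinates}, the relation $x\in S(y)$ between the first and second axes is defined by a formula in $\leq$: there is $z$ such that $(x,y,z,0,\dots,0)\in\Lambda$, but $(x,y',z,0,\dots,0)\notin\Lambda$ for all $y'>y$.

By a \emph{graph on $[k]$} we mean a set of pairs $(x,x')$ with $x<x'<k$. Suppose that $k-1$ lies on the first axis and that $y_1,y_2$ lie on the second. These three cells \emph{encode} the graph
\[
\{(x,x'):x<x'<k,\text{ and }x,x'\in S(y)\text{ for some }y_1\leq y\leq y_2\}.
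\]
A formula in $\leq$ can therefore quantify over $k$ and over all encoded graphs on $[k]$.

If $\Lambda$ is $k$-universal and $k\geq2$, then every graph on $[k]$ is encoded. Indeed, $x\in S(y)$ forces $x$ and $y$ to lie on their axes, so the constant pattern $[k]$ shows that both axes have at least $k$ cells. The empty graph is encoded by any $y_1>y_2$. For a nonempty graph, list its edges with repetitions as a pattern of length $m$. If this pattern occurs at $y$, take $y_1=y$ and $y_2=y+m-1$.

\subsection{An oscillating sentence}
Let $\tau_0=1$ and $\tau_{j+1}=2^{\tau_j}$. Consider three graphs $B,E,U$ on $[k]$ such that, for all $x<x'<k$,
\begin{align*}
(x,x')\in B&\iff(x,x')=(1,2)\ \text{ or }\ (x-1,x'-2)\in B,\\
(x,x')\in E&\iff(x,x')=(0,1)\ \text{ or }\ \exists u\,\big[(x-1,u)\in E,\ (u,x')\in B\big],\\
(x,x')\in U&\iff(x,x')=(0,1)\ \text{ or }\ \exists u\,\big[(x,u)\in U,\ (u,x')\in E^4\big].
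\end{align*}
Here $E^j$ denotes the $j$-fold composite of the relation $E$. These conditions are first order. By induction on $x'$ they have a unique solution, namely the restrictions to $[k]$ of
\[
\{(x,2x):x\geq1\},\qquad\{(x,2^x):x\geq0\},\qquad\{(0,\tau_{4j}):j\geq0\}.
\]
Let $\kappa$ be the largest $k$ for which all three graphs are encoded; the value $k=1$ always qualifies. Let $\psi_0(\eb_1,\eb_2,\eb_3)$ be the formula which says that, on $[\kappa]$, there is $u$ such that $(0,u)\in U$ and no $v$ satisfies $(u,v)\in E^2$. Then $\psi_0$ holds if and only if
\[
\tau_{4j}<\kappa\leq\tau_{4j+2}\qquad\text{for some }j.
\]
Let $\psi$ be the poset sentence asserting that $\psi_0$ holds for some ordered triple of distinct atoms.

Take $k=\tau_i+1$ with $i$ large, so that
\[
H_k\leq k^8e^{k^4}\leq2^{2^{k-1}}=\tau_{i+2}.
\]
The Boltzmann measure is invariant under permutations of the coordinates. By Proposition~\ref{prop: universal} and Lemma~\ref{lem: box}, with $\PP_{T_k}$-probability tending to $1$ the partition lies in $[H_k]^d$ and is $k$-universal with respect to every ordered triple of axes. On this event, for every triple,
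\[
\tau_i<k\leq\kappa\leq H_k\leq\tau_{i+2}.
\]
So $\psi$ is true there if $i\equiv0\pmod4$ and false if $i\equiv2\pmod4$. Thus $\PP_{T_k}(\psi)$ tends to $1$ along one sequence and to $0$ along another. Part (1) follows from \eqref{eqn: abel}.

\subsection{Undecidability}
By Trakhtenbrot's theorem, it is undecidable whether a first order sentence $\theta$ about simple graphs has a finite model (see \cite{EF}). Given $\theta$, we can write a poset sentence $\hat\theta$ which says that, for some triple of distinct atoms, some encoded graph satisfies $\theta$.

If $\theta$ has no finite model, then $\hat\theta\wedge\psi$ is false in every partition. If $\theta$ has a model on $[k_0]$, then $\hat\theta$ holds in every partition that contains $\eb_1,\eb_2,\eb_3$ and is $k$-universal for some $k\geq\max(k_0,2)$. This is because the cells $y_1,y_2$ that encode a graph on $[k]$ also encode its restriction to $[k_0]$. In particular $\hat\theta$ holds, for large $k$, on the event used in the previous subsection. By \eqref{eqn: abel}, $\Psf^d_n(\hat\theta\wedge\psi)$ then has lower limit $0$ and upper limit $1$. An algorithm separating these two behaviors would decide whether $\theta$ has a finite model. This proves part (2).\qed

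\appendix

\section{Conditioning independent multiplicities}\label{app: conditioning}

We use the notation of \S~\ref{sec: examples}. The next lemma is essentially due to Fristedt \cite{Fristedt}; we include a proof of the form that we use.

\begin{lemma}\label{lem: conditioning}
Let $\mathcal J=\mathcal J(n)$ be a set of positive integers, disjoint from $[1/t,2/t]$ for large $n$, such that $X_{\mathcal J}=\sum_{i\in\mathcal J}iG_i$ has variance $o(t^{-3})$. Then the total variation distance between $(m_i)_{i\in\mathcal J}$ and $(G_i)_{i\in\mathcal J}$ tends to $0$.
\end{lemma}

\begin{proof}
Let $X=\sum_iiG_i$ and $Y=X-X_{\mathcal J}$. The law of $(m_i)$ is the law of $(G_i)$ conditioned on $X=n$. Comparison with integrals gives
\[
\EE X=n+O(1/t),\qquad\sigma^2:=\operatorname{Var}X\asymp t^{-3},\qquad\sum_i\EE(iG_i)^3=O(t^{-4}).
\]
Since $\operatorname{Var}Y\sim\sigma^2$ and $t^{-4}=o(\sigma^3)$, Lyapunov's theorem shows that $(Y-\EE Y)/\sigma$ is asymptotically standard normal.

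The characteristic function of $iG_i$ at $\theta$ has squared modulus
\[
\Big(1+\frac{4e^{-ti}\sin^2(i\theta/2)}{(1-e^{-ti})^2}\Big)^{-1}.
\]
For $|\theta|\leq\pi$ and small $t$ we have
\[
\sum_{1/t\leq i\leq2/t}\sin^2(i\theta/2)\geq c\min(\theta^2t^{-3},t^{-1})
\]
with $c>0$. For $|\theta|\leq t$ this follows term by term. For $|\theta|\geq Ct$, with $C$ a large constant, it follows because the sum is $1/(2t)+O(1/|\theta|)$. In the remaining range, $t$ times the sum is a Riemann sum for $\int_1^2\sin^2(x\theta/2t)\,dx$, which is bounded below.

So the characteristic function of $Y$ is bounded on $[-\pi,\pi]$ by $e^{-c'\sigma^2\theta^2}+e^{-c'/t}$ for some $c'>0$. Fourier inversion and dominated convergence give, uniformly in the integer $s$,
\[
\sigma\,\PP(Y=s)=\frac1{\sqrt{2\pi}}\exp\Big(-\frac{(s-\EE Y)^2}{2\sigma^2}\Big)+o(1).
\]
Taking $\mathcal J$ empty gives the same formula for $X$.

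The conditioned law of $(G_i)_{i\in\mathcal J}$ has density $\rho(X_{\mathcal J})$ with respect to the unconditioned law, where $\rho(x)=\PP(Y=n-x)/\PP(X=n)$. By Chebyshev's inequality, $(n-X_{\mathcal J}-\EE Y)/\sigma\to0$ in probability, and so $\rho(X_{\mathcal J})\to1$ in probability. The total variation distance is $\EE\max(1-\rho(X_{\mathcal J}),0)$, which tends to $0$.
\end{proof}

\section{The Boltzmann measure in any dimension}\label{app: boltzmann}

Let $d\geq2$. It is known that $\log p_d(n)=O(n^{1-1/d})$ \cite{BPA}, but the following cruder count is enough. A partition of $n$ is determined by its maximal cells, and each line parallel to an axis contains at most one of them. Every cell satisfies $\prod_j(x_j+1)\leq n$. If $x_i$ is its largest coordinate, then $\prod_{j\neq i}(x_j+1)\leq n^{1-1/d}$. So all the cells lie on a fixed family of at most $d\,n^{1-1/d}(1+\log n)^{d-2}$ such lines, with at most $n+1$ choices on each. Therefore
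\[
\log p_d(n)=O\big(n^{1-1/(d+1)}\big).
\]
In particular $p_d(n)\leq e^{n/2T}$ once $n$ exceeds a constant multiple of $T^{d+1}$. Thus $Z(T)$ is finite. Since $Z(T)\geq1$, the expected size under $\PP_T$ is $O(T^{d+1})$.

\begin{lemma}\label{lem: box}
Let $H=\lfloor T\log^2T\rfloor$. Then $\PP_T(\Lambda\subset[H]^d)\to1$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Let $\Lambda_0\supset\Lambda_1\supset\cdots$ be the slices of $\Lambda$ perpendicular to one axis, regarded as subsets of $\N^{d-1}$. Condition on $\Lambda_0,\dots,\Lambda_z$ and put $s=|\Lambda_z|$. The remaining cells are described by an arbitrary order-reversing function $f:\Lambda_z\to\N$, with probability proportional to $e^{-|f|/T}$, where $|f|$ is the sum of its values.

The map $f\mapsto\lfloor f/2\rfloor$ preserves order-reversing functions and is at most $2^s$-to-one. Hence
\[
\sum_fe^{-|f|/2T}\leq2^s\sum_fe^{-|f|/T}.
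\]
In other words, the conditional expectation of $e^{|f|/2T}$ is at most $2^s$. By Jensen's inequality, that of $|f|$ is at most $2Ts$.

Let $R_z=\EE\sum_{j\geq z}|\Lambda_j|$. We have shown that $R_{z+1}\leq2T(R_z-R_{z+1})$. Since $R_0=O(T^{d+1})$,
\[
\PP_T(\Lambda_H\neq\emptyset)\leq R_H\leq\Big(1-\frac1{2T+1}\Big)^HR_0\to0.
\]
Applying this to each of the $d$ axes proves the lemma.
\end{proof}

\end{document}
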